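\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\pPoA}{\mathrm{pPoA}}
\newcommand{\fmc}{f^{\mathrm{mc}}}
\newcommand{\aopt}{a^{\mathrm{opt}}}

\begin{document}
\title{The Optimal Price of Anarchy for Networked Submodular Resource Allocation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work studies utility design for resource allocation games in which each agent observes only some of the others. Singh and Brown characterized the pure price of anarchy (PoA) of these games by a linear program whose size is exponential in general. Among submodular objectives, they obtained closed forms only for set cover on special networks. We treat every network and every submodular objective, and our guarantees hold for coarse correlated equilibria. If the network has independence number $\alpha$ and the objective has basis function $w$, then the reciprocal of the optimal PoA lies between $\alpha/w(\alpha)$ and $\alpha/w(\alpha)+1+\sqrt{\alpha/2}$. An explicit mechanism meets the upper bound, and the term $\sqrt{\alpha/2}$ is sharp, including its constant. For objectives of curvature $c$, the best guarantee in terms of $\alpha$ and $c$ is exactly $1-c+c/(\alpha+1)$. We also find its exact value for undirected networks, which extends the full-information value $1-c/e$. For set cover, we determine all networks on which marginal contribution is optimal. Finally, contrary to what numerical evidence had suggested, adding links can lower the optimal PoA by an unbounded factor, and the optimal full-information design is not robust to communication failures.
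\end{abstract}

\section{Introduction}

Sensor coverage, target assignment and facility location all ask a team of agents to share a set of resources. When central control is unavailable, a designer can give each agent a local utility function and let the agents learn an equilibrium of the resulting game \cite{Vetta,Gairing,PCM}. The design is judged by its \emph{price of anarchy} (PoA), the worst ratio between the objective at an equilibrium and the optimal objective.

With full information this problem is well understood. A small linear program (LP) yields the optimal design \cite{PCM}. The optimal guarantee is $1-1/e$ for set cover \cite{Gairing} and $1-c/e$ for submodular objectives of curvature $c$ \cite{CPM}.

Less is known when agents observe each other through an information network. Networks with blind and isolated agents are studied in \cite{Denied}. For arbitrary networks, Grimsman, Brown and Marden \cite{GBM} prove that consistent valid utilities guarantee $1/(1+\bar\alpha^*)$, where $\bar\alpha^*$ is the fractional independence number of the graph of two-way links. They also prove that no utility design guarantees more than $1/\alpha$, where $\alpha$ is the independence number, and they leave the gap open. Related graph parameters govern greedy algorithms on acyclic networks \cite{GS,GAHM,SGM} and linear congestion games with social ignorance \cite{FGKS}. The recent work \cite{CHB} designs the network for one fixed game.

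The closest work is that of Singh and Brown \cite{SB}, which builds on \cite{SWB}. Their main theorem expresses the pure PoA of any mechanism on any network through an LP. For a general network with $n$ agents this LP has $4^n$ constraints, and it says nothing about games without a pure equilibrium. They solve it for supermodular objectives, and for set cover on certain networks. They ask for bounds in terms of curvature, for the relation between marginal contribution and optimal mechanisms, and for guarantees in the absence of pure equilibria. They also report numerical evidence that the optimal PoA is monotone in the network and that the optimal full-information design is robust.

We address each of these questions. Our contributions are: (i) a closed-form estimate of the optimal PoA for every network and every submodular objective, with a sharp error term (Theorems~\ref{thm:main} and~\ref{thm:sharp}); (ii) near-optimality of marginal contribution for several standard objectives, and the complete list of networks on which it is optimal for set cover (Theorems~\ref{thm:mc} and~\ref{thm:sc}); (iii) the exact optimal guarantee in terms of curvature and independence number (Theorem~\ref{thm:curv}); (iv) counterexamples to monotonicity and robustness (Theorem~\ref{thm:rob}); (v) the extension of the LP of \cite{SB} to coarse correlated equilibria (Theorem~\ref{thm:lp}); and (vi) for each submodular objective, the exact optimal guarantee over networks of given independence number, through LPs that have polynomial size in the undirected case (Theorem~\ref{thm:minimax}).

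Two examples compare these results with the existing bounds. Suppose that each pair of agents is joined by exactly one one-way link. The guarantee of \cite{GBM}, which covers a wider class of objectives, is $1/(n+1)$, and \cite{SB} gives $1/2$ for set cover only. We obtain $1-c/2$ for every submodular basis function of curvature $c$. On an undirected ring of five agents, \cite{GBM} guarantees $2/7\approx0.286$, and we guarantee $0.369$.

\section{Problem Description}

We use the model of \cite{SB}. There are agents $N=[n]=\{1,\dots,n\}$ and finitely many resources $r$ with values $v_r\ge0$. Agent $i$ chooses a set of resources $a_i$ from an action set $\A_i$. For a profile $a=(a_1,\dots,a_n)$, let $S_r(a)=\{i:r\in a_i\}$. The system objective is
\[
W(a)=\sum_r v_r\,w(|S_r(a)|).
\]
The \emph{basis function} $w$ is defined on the nonnegative integers, with $w(0)=0$, $w(1)=1$ and $w(x)>0$ for $x\ge1$. We call $w$ \emph{submodular} if it is nondecreasing and concave. It has \emph{curvature at most} $c\in[0,1]$ if, in addition, $w(x)-w(x-1)\ge1-c$ for all $x\ge1$.

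\subsection{Information Network and Independence Number}

A network $\M=(\M_1,\dots,\M_n)$ lists the set $\M_i\ni i$ of agents that agent $i$ observes. It is \emph{undirected} if $j\in\M_i$ implies $i\in\M_j$. We write $\M\subseteq\M'$ if $\M_i\subseteq\M_i'$ for all $i$. Two distinct agents are \emph{adjacent} if at least one observes the other. The \emph{independence number} $\alpha$ is the largest size of a set of pairwise nonadjacent agents. A \emph{clique} is a set of agents who all observe one another.

\subsection{Local Utilities and Utility Generating Mechanism}

A mechanism $f=(f_1,\dots,f_n)$ consists of real functions on the positive integers and defines the utilities
\[
U_i(a)=\sum_{r\in a_i}v_r\,f_i(|S_r(a)\cap\M_i|).
\]
It is \emph{common} if all $f_i$ equal one function, which we also denote by $f$. The \emph{marginal contribution} mechanism is the common mechanism $\fmc(x)=w(x)-w(x-1)$.

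\subsection{Resulting Class of Games and Solution}

A distribution $\pi$ on profiles is a \emph{coarse correlated equilibrium} (CCE) if $\mathbb E_\pi U_i(a)\ge\mathbb E_\pi U_i(a_i',a_{-i})$ for all $i$ and all $a_i'\in\A_i$. A pure Nash equilibrium (PNE) is a CCE supported on one profile. Every game has a CCE, and the empirical play of no-regret learners approaches the set of CCE.

Fix $w$, $\M$ and $f$, and consider all resources, values and action sets with $\max_aW(a)>0$. Let $\PoA(f,w,\M)$ be the infimum of $\mathbb E_\pi W/\max_aW(a)$ over these games and their CCE $\pi$. Restricting $\pi$ to PNE gives the quantity $\pPoA(f,w,\M)$ of \cite{SB}. Theorem~\ref{thm:lp} shows that the two are equal, so all our results hold for both. We write
\[
\PoA^*(w,\M)=\sup_f\PoA(f,w,\M),\qquad \mu^*(w,\M)=1/\PoA^*(w,\M).
\]

\section{Submodular Games}\label{sec:sub}

Throughout this section $w$ is submodular. All proofs are in Appendix~\ref{app:sub}.

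\subsection{General Submodular Games}

Put $w_k(x)=\min\{x,k\}$ and $y^+=\max\{y,0\}$. As in \cite{CPM}, we expand $w$ on $\{0,\dots,n\}$ as
\begin{equation}\label{eq:decomp}
w=\sum_{k=1}^n\eta_kw_k,\qquad \eta_k\ge0,\qquad\sum_{k=1}^n\eta_k=1,
\end{equation}
where $\eta_k=2w(k)-w(k-1)-w(k+1)$ for $k<n$ and $\eta_n=w(n)-w(n-1)$. For $\nu>0$, define the common mechanism
\begin{equation}\label{eq:mech}
f^\nu=\sum_{k=1}^n\eta_k\phi_k,\qquad \phi_k(x)=\Big(1-\frac{\nu(x-1)}{k}\Big)^+ .
\end{equation}
Our main result shows that this mechanism is nearly optimal on every network.

\begin{theorem}\label{thm:main}
Let $\M$ have independence number $\alpha$. Put $\nu=\sqrt{\alpha/2}$, or $\nu=\sqrt\alpha/2$ if $\M$ is undirected. Then
\begin{equation}\label{eq:main}
\frac{\alpha}{w(\alpha)}\ \le\ \mu^*(w,\M)\ \le\ \frac1{\PoA(f^\nu,w,\M)}\ \le\ \frac{\alpha}{w(\alpha)}+1+\nu .
\end{equation}
\end{theorem}

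The first inequality adapts the construction of \cite[Proposition 1]{GBM}. The last remains valid if $\alpha$ is replaced throughout by an upper bound, so the designer does not need to know the network. If $w(\alpha)=o(\sqrt\alpha)$ as $\alpha\to\infty$, then the optimal PoA is $(1+o(1))\,w(\alpha)/\alpha$, uniformly over networks. The next theorem shows that the error term is necessary.

\begin{theorem}\label{thm:sharp}
Let $\alpha\ge1$ and $w=w_\alpha$. There are networks $\M^0\subseteq\M^1$, both of independence number $\alpha$, with
\[
\mu^*(w,\M^0)\le4\alpha^{1/4}+1,\qquad \mu^*(w,\M^1)\ge\sqrt{\alpha/2}.
\]
There are undirected networks with the same properties, with $\sqrt\alpha/2$ in place of $\sqrt{\alpha/2}$.
\end{theorem}

For this $w$, \eqref{eq:main} reads $1\le\mu^*\le2+\nu$. Thus $\M^1$ attains the upper bound to within an additive $2$. Moreover, no function of $\alpha$ and $w$ can locate $\mu^*$ in an interval shorter than $(1-o(1))\nu$.

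For several standard objectives the error term disappears.

\begin{theorem}\label{thm:mc}
Let $\M$ have independence number $\alpha$. Suppose that $w(x)-w(x-1)$ is convex in $x\ge1$ and that $w(\alpha x)\ge w(\alpha)w(x)$ for all integers $x\ge1$. Then
\[
\frac{\alpha}{w(\alpha)}\ \le\ \mu^*(w,\M)\ \le\ \frac1{\PoA(\fmc,w,\M)}\ \le\ \frac{\alpha}{w(\alpha)}+1 .
\]
\end{theorem}

The hypotheses hold for set cover and for the functions $w(x)=x^d$, $0<d\le1$, that are studied numerically in \cite{SB}. For the latter, $\alpha^{1-d}\le\mu^*\le\alpha^{1-d}+1$ on every network.

\subsection{Games with Bounded Curvature}

Define $w^c(x)=c+(1-c)x$ for $x\ge1$, and define $\epsilon_\alpha\in(0,1)$ by
\begin{equation}\label{eq:eps}
\frac1{\epsilon_\alpha}=\sum_{j\ge0}\prod_{l=0}^j\frac1{1+l\alpha}=1+\frac1{1+\alpha}+\frac1{(1+\alpha)(1+2\alpha)}+\cdots .
\end{equation}

\begin{theorem}\label{thm:curv}
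Let $w$ have curvature at most $c$, and let $\M$ have independence number at most $\alpha$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\PoA^*(w,\M)\ge1-c+\frac{c}{\alpha+1}$.
\item If $\M$ is undirected, then $\displaystyle\PoA^*(w,\M)\ge1-c+\frac{c}{\alpha+\epsilon_\alpha}$.
\item For $w=w^c$, each bound equals the infimum of $\PoA^*(w,\M)$ over the networks to which it applies.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:main}, $\PoA^*(w^c,\M)\le1-c+c/\alpha$ on every network of independence number $\alpha$. So the bounds are also close to the truth for each individual network.

Since $\epsilon_1=1/(e-1)$, the case $\alpha=1$ of (ii) is the known fact that under full information some mechanism has pure PoA at least $1-c/e$ \cite[Theorem 1]{CPM}. We quote that case. The value $1-c/2$ in the case $\alpha=1$ of (i) also arises for one round of best responses \cite{Konda}. For $c=1$, the proof shows that $f^\nu$ with $\nu=1$, which ignores the network entirely, guarantees $1/(\alpha+1)$. This nearly closes the gap of \cite{GBM} for the objectives considered here.

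\subsection{Set Cover Games}

Set cover is the case $w=w_1$. Theorem~\ref{thm:mc} gives $\alpha\le\mu^*\le\alpha+1$, and we can say exactly when marginal contribution is optimal.

\begin{theorem}\label{thm:sc}
Let $w=w_1$, and let $\M$ have $n$ agents and independence number $\alpha$.
\begin{enumerate}[(i)]
\item If there are a maximum independent set $I$ and an agent $p\notin I$ whom no member of $I$ observes, then $\PoA^*=\PoA(\fmc)=1/(\alpha+1)$.
\item If no member of any maximum independent set is observed by another agent, then $\PoA^*=\PoA(\fmc)=1/\alpha$.
\item In all other cases, $\PoA(\fmc)=1/(\alpha+1)<1/(\alpha+1-1/n)\le\PoA^*$.
\end{enumerate}
\end{theorem}

This extends the formulas for marginal contribution in \cite[Theorems 3--5]{SB} to all networks. Every undirected network with at least one link falls under (iii), so marginal contribution is never optimal on such a network. The bounds on $\mu^*$ also limit how far the LP of \cite{SB} can be simplified.

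\begin{corollary}\label{cor:hard}
For every $\delta>0$, it is NP-hard to approximate $\PoA^*(w_1,\M)$ within a factor $n^{1-\delta}$, even for undirected $\M$.
\end{corollary}

\subsection{Monotonicity and Robustness}

An agent counts the users of a resource but does not learn who they are. It therefore cannot simply ignore a new link. Theorem~\ref{thm:sharp} shows that new links can raise $\mu^*$ by $(1-o(1))\nu$ and can lower the optimal PoA by a factor of order $\alpha^{1/4}$. Part (i) below shows that this additive loss is asymptotically the largest possible.

\begin{theorem}\label{thm:rob}
\leavevmode
\begin{enumerate}[(i)]
\item If $\M^0\subseteq\M^1$, then $\mu^*(w,\M^1)\le\mu^*(w,\M^0)+1+\nu$, where $\nu$ is as in Theorem~\ref{thm:main} for $\M^1$.
\item For set cover, the network formed by the cliques $\{1,2,3\}$ and $\{4,5\}$ has $\PoA^*\ge7/18$. If agent $1$ also observes agent $4$, then $\PoA^*\le5/13<7/18$.
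\item Let $\alpha\ge2$, $n=\alpha^2$ and $w=w_\alpha$, and let $\M$ consist of $\alpha$ disjoint cliques of size $\alpha$. Every common mechanism $f$ with PoA at least $1/2$ under full information satisfies $\PoA(f,w,\M)\le16/\alpha$, whereas $\PoA^*(w,\M)\ge2/(4+\sqrt\alpha)$.
\end{enumerate}
\end{theorem}

Part (iii) applies to marginal contribution and to the optimal full-information mechanism. Both lose a factor of order at least $\sqrt\alpha$ against the optimal design. The monotonicity and robustness seen in \cite{SB} for blind and isolated agents thus do not extend to general networks and objectives.

\section{Linear Programs for Arbitrary Networks}\label{sec:lp}

This section presents the two LPs behind the results above. The proofs are in Appendix~\ref{app:lp}.

\subsection{Notation for the LPs}

For a mechanism $f$, an agent $i$ and a set $S\subseteq N$, put
\[
g_i(S)=f_i\big(|\M_i\cap(S\cup\{i\})|\big).
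\]
For $S,T\subseteq N$, \emph{the constraint $(S,T)$} is the inequality
\begin{equation}\label{eq:con}
w(|T|)+\sum_{i\in S}g_i(S)-\sum_{i\in T}g_i(S)\ \le\ \mu\,w(|S|).
\end{equation}
Here $S$ and $T$ stand for the users of a resource at an equilibrium and at an optimum. Let $\mu(f)$ be the least $\mu$ satisfying all these constraints, with $\mu(f)=\infty$ if there is none. For $\lambda\in\mathbb R_{\ge0}^n$, write $\lambda f=(\lambda_if_i)_{i\in N}$.

\subsection{LP for a Given Network}

\begin{theorem}\label{thm:lp}
For every basis function $w$, submodular or not, every network $\M$ and every mechanism $f$,
\[
\PoA(f,w,\M)=\pPoA(f,w,\M)=\frac1{\inf_{\lambda\ge0}\mu(\lambda f)} .
\]
Consequently $\mu^*(w,\M)=\min_f\mu(f)$.
\end{theorem}

The formula for the pure PoA is \cite[Theorem 6]{SB} with singleton classes, and the optimization over $f$ appears in \cite{SWB}. The first equality removes the need for a PNE to exist. It follows from the smoothness argument of \cite{Rough,Smooth} with one multiplier per agent; see also \cite{Bilo}.

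\subsection{LP for a Given Independence Number}

Let $\K$ be the class of all networks of independence number at most $\alpha$, or the class of all undirected such networks. For a common mechanism $f$, let $F(s)$ be the maximum of $\sum_if(|\M_i|)$ over networks in $\K$ with $s$ agents, with $F(0)=0$. For $m\ge1$, define
\begin{equation}\label{eq:minimax}
\begin{aligned}
\mu_m=\min_{\mu,f}\ \mu\quad\text{subject to}\quad& f(1)\ge f(2)\ge\dots\ge f(m+1),\\
& F(s)+w(t)-t\,f(s+1)\le\mu\,w(s)\quad\text{for }0\le s,t\le m .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:minimax}
Let $w$ be submodular.
\begin{enumerate}[(i)]
\item An optimal $f$ in \eqref{eq:minimax} has PoA at least $1/\mu_m$ on every network in $\K$ with at most $m$ agents.
\item Some network in $\K$ has $\mu^*\ge\mu_m$. Hence $\sup_{\M\in\K}\mu^*(w,\M)=\lim_{m\to\infty}\mu_m$.
\item In the undirected case, every nonincreasing $f$ satisfies
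\[
F(s)=\max\Big\{\sum_{b=1}^\alpha s_bf(s_b):s_b\in\mathbb Z_{\ge0},\ \sum_{b=1}^\alpha s_b=s\Big\},
\]
where terms with $s_b=0$ are zero. Then \eqref{eq:minimax} can be written as an LP with $O(\alpha m^2)$ constraints.
\end{enumerate}
\end{theorem}

The network in (ii) may have many more than $m$ agents. In the worst case over $\K$, the designer thus gains nothing from knowing the network or from treating the agents differently.

\section{Conclusions}

For submodular resource allocation games, the independence number determines the reciprocal of the optimal PoA up to a sharp additive term of order $\sqrt\alpha$. Together with the curvature, it determines the best worst-case guarantee exactly. These guarantees apply to no-regret learning whether or not a PNE exists.

We do not give an exact formula for each individual network. By Corollary~\ref{cor:hard}, none can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$. We also have not shown that \eqref{eq:minimax} can be solved efficiently for directed networks. It would suffice to prove that $F(s)$ is always attained by a disjoint union of $\alpha$ tournaments, and we leave this open.

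\appendices
\section{Proofs of Section~\ref{sec:lp}}\label{app:lp}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Fix a game, an optimal profile $\aopt$ and any profile $a$. Put $S_r=S_r(a)$ and $T_r=S_r(\aopt)$. Then
\begin{equation}\label{eq:dev}
U_i(a)-U_i(\aopt_i,a_{-i})=\sum_rv_r\,g_i(S_r)\big(\mathbf 1_{i\in S_r}-\mathbf 1_{i\in T_r}\big).
\end{equation}
Suppose that $\mu(\lambda f)<\infty$. Multiply the constraint $(S_r,T_r)$ for $\lambda f$ by $v_r$ and sum over $r$ to get
\[
W(\aopt)+\sum_i\lambda_i\big[U_i(a)-U_i(\aopt_i,a_{-i})\big]\le\mu(\lambda f)\,W(a).
\]
Under a CCE each bracket has nonnegative expectation. Hence $\pPoA\ge\PoA\ge1/\mu(\lambda f)$.

Conversely, let $0<\mu<\inf_\lambda\mu(\lambda f)$. The constraints for $\lambda f$, which are linear in $\lambda$, then have no solution $\lambda\ge0$. Farkas' lemma gives numbers $\theta(S,T)\ge0$ with
\[
\sum_{S,T}\theta(S,T)\,g_i(S)(\mathbf 1_{i\in S}-\mathbf 1_{i\in T})\ge0\ \text{ for all }i,
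\qquad
\sum_{S,T}\theta(S,T)\big[w(|T|)-\mu w(|S|)\big]>0 .
\]
Create one resource of value $\theta(S,T)$ for each pair $(S,T)$. Give agent $i$ the actions $a_i=\{(S,T):i\in S\}$ and $a_i'=\{(S,T):i\in T\}$. By the computation in \eqref{eq:dev}, $a$ is a PNE. Also $W(a')>\mu W(a)$, so $\pPoA<1/\mu$. This proves the formula.

The last claim follows because $\lambda f$ is itself a mechanism. The minimum is attained because it is the value of a feasible LP in which $\mu\ge1$.
\end{proof}

The constraints are linear in $(f,\mu)$, so $\mu(f)$ is convex in $f$. It is also invariant under automorphisms of the network. Averaging a mechanism over a group of automorphisms therefore does not increase $\mu(f)$. In particular, a vertex-transitive network has an optimal mechanism that is common.

The next lemma is the degree majorization theorem of Erd\H{o}s \cite{Erdos}, with its usual proof.

\begin{lemma}\label{lem:erdos}
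Let $\M$ be undirected with independence number at most $\alpha$, let $S\subseteq N$, and let $f$ be nonincreasing. There are $\beta\le\alpha$ positive integers $s_1,\dots,s_\beta$ with sum $|S|$ such that
\[
\sum_{i\in S}f(|\M_i\cap S|)\le\sum_{b=1}^\beta s_bf(s_b).
\]
\end{lemma}

\begin{proof}
Start with $R=S$. Choose $i\in R$ minimizing $|\M_i\cap R|$, delete $\M_i\cap R$ from $R$, and repeat until $R$ is empty. Let $s_b$ be the number of agents deleted at step $b$. Each agent $j$ deleted at that step has $|\M_j\cap S|\ge s_b$. The chosen agents form an independent set, so there are at most $\alpha$ steps.
\end{proof}

We also need an embedding into a Cayley graph. The use of Sidon-type sets for this purpose is classical \cite{BS}; here the independence number must be preserved.

\begin{lemma}\label{lem:embed}
Every $H\in\K$ is an induced subnetwork of a vertex-transitive network in $\K$.
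\end{lemma}

\begin{proof}
Let $V$ be the agent set of $H$. The new agents are the vectors in $\mathbb Z_5^V$, with unit vectors $e_u$. Agent $z$ observes $z'$ unless $z'-z=e_v-e_u$ for some $u$ that does not observe $v$ in $H$. Translations act transitively, and the network is undirected if $H$ is. For $u\ne v$, the vector $e_v-e_u$ determines the pair $(u,v)$. Hence the agents $e_u$ induce a copy of $H$.

Let $I$ be an independent set, translated so that $0\in I$. Any two members of $I$ differ by some $e_v-e_u$ with $u,v$ distinct and nonadjacent in $H$. In particular, each nonzero member has this form. Let $e_v-e_u$ and $e_{v'}-e_{u'}$ be two nonzero members. If $u\ne u'$ and $v\ne v'$, their difference $e_v+e_{u'}-e_u-e_{v'}$ has no cancellation. Its entries lie in $[-2,2]$ and have absolute sum $4$, so it is not a difference of two unit vectors modulo $5$.

Thus any two of the pairs $(u,v)$ agree in one coordinate. It follows that they all have the same $u$ or all have the same $v$. In either case, the indices that occur form an independent set of $H$ of size $|I|$, provided $|I|\ge2$. Hence $|I|\le\alpha$.
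\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For (i), let $s=|S|$ and $t=|T|$. The subnetwork induced on $S$ belongs to $\K$, so $\sum_{i\in S}g_i(S)\le F(s)$. Since $f$ is nonincreasing, $g_i(S)\ge f(s+1)$ for every $i$. Thus \eqref{eq:minimax} implies \eqref{eq:con}.

The formula in (iii) follows from Lemma~\ref{lem:erdos}, with equality for a disjoint union of cliques. To obtain the LP, introduce variables with $F_1(s)\ge sf(s)$ and $F_b(s)\ge F_{b-1}(s-x)+xf(x)$ for $2\le b\le\alpha$ and $0\le x\le s\le m$. Then use $F_\alpha$ in place of $F$.

For (ii), take one copy of each network in $\K$ with at most $2m$ agents, and let agents in different copies observe each other. The result belongs to $\K$. Embed it in a vertex-transitive $\M\in\K$ by Lemma~\ref{lem:embed}. Let $f$ be an optimal common mechanism for $\M$, and put $\mu=\mu^*(w,\M)\ge1$. The constraint $(S,T)$ depends only on the subnetwork induced on $S\cup T$. Hence $(f,\mu)$ satisfies \eqref{eq:con} in every network of $\K$ with at most $2m$ agents.

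Put $\hat f(x)=\min_{1\le x'\le x}f(x')$. We show that $(\hat f,\mu)$ is feasible for \eqref{eq:minimax}. Fix $s,t\le m$. Put $z=\hat f(s+1)$ and choose $0\le y\le s$ with $f(y+1)=z$. For each $H\in\K$ with $s$ agents, we must prove
\begin{equation}\label{eq:goal}
\sum_{i}\hat f(|H_i|)+w(t)-tz\le\mu w(s).
\end{equation}
Suppose that we can add a set $T$ of $t$ new agents to $H$, each observing exactly $y$ old agents, without leaving $\K$. Let $S$ be the set of old agents. Then \eqref{eq:goal} follows from the constraint $(S,T)$ and $\hat f\le f$. In the class of all networks this is always possible: let every agent observe all the new agents.

In the undirected case, Lemma~\ref{lem:erdos} lets us assume that $H$ is a disjoint union of cliques of sizes $0\le s_1\le\dots\le s_\alpha$. If $s_1\le y$, join the new agents to each other, to the first clique, and to $y-s_1$ further old agents. The result is covered by $\alpha$ cliques, so it belongs to $\K$.

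There remains the case $s_1>y$. Then $\hat f(s_b)=z$ for all $b$, and \eqref{eq:goal} says that $D(s)\ge0$, where
\[
D(x)=\mu w(x)-w(t)-(x-t)z .
\]
If $t\le s$, take $T\subseteq S$ with $|T|=t$ in a clique $S$ of size $s$. This gives $w(t)+(s-t)f(s)\le\mu w(s)$, which suffices because $f(s)\ge z$. If $t>s$, take $S\subseteq T$ with $|S|=y$ in a clique $T$ of size $t$. This gives $D(y)\ge0$. Also $D(t)\ge0$, since $\mu\ge1$. As $D$ is concave and $y\le s\le t$, we get $D(s)\ge0$.

Thus $\mu_m\le\mu$. Since $\mu_m$ is nondecreasing in $m$, the limit formula follows from this and (i).
\end{proof}

\section{Proofs of Section~\ref{sec:sub}}\label{app:sub}

We use Theorem~\ref{thm:lp} throughout, and we write $s=|S|$, $t=|T|$ and $d_i=|\M_i\cap S|-1$ for $i\in S$. The constraint $(\emptyset,\{i\})$ shows that
\begin{equation}\label{eq:f1}
f_i(1)\ge1\quad\text{whenever }\mu(f)<\infty .
\end{equation}

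\begin{lemma}\label{lem:turan}
Let $\M$ have independence number at most $\alpha$, and let $h$ be convex and nonincreasing on $\{0,\dots,n\}$. Then
\[
\sum_{i\in S}h(d_i)\le\sum_{l=0}^{s-1}h(\lfloor l/\alpha\rfloor).
\]
\end{lemma}

\begin{proof}
The function $h$ is a constant plus a nonnegative combination of the functions $(j-d)^+$, so assume $h(d)=(j-d)^+$. Let $R=\{i\in S:d_i<j\}$. By Tur\'an's theorem \cite{Turan}, $R$ contains at least as many adjacent pairs as a disjoint union of $\alpha$ cliques of nearly equal sizes on $|R|$ vertices. That number is $\sum_{l=0}^{|R|-1}\lfloor l/\alpha\rfloor$. Each adjacent pair contributes at least $1$ to $\sum_{i\in R}d_i$. Hence
\[
\sum_{i\in S}h(d_i)=\sum_{i\in R}(j-d_i)\le\sum_{l=0}^{|R|-1}\big(j-\lfloor l/\alpha\rfloor\big)\le\sum_{l=0}^{s-1}h(\lfloor l/\alpha\rfloor).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phi}
Let $\M$ have independence number at most $\alpha$, and let $\nu>0$. Put $\sigma_k=\sum_{x\ge1}\phi_k(x)$, or $\sigma_k=\max_{x\ge1}x\phi_k(x)$ if $\M$ is undirected. For the basis function $w_k$ and the common mechanism $\phi_k$, the left side of \eqref{eq:con} is at most
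\[
(1+\nu)s\quad\text{if }s\le k,\qquad\qquad \min\{s,\alpha\sigma_k\}+k\quad\text{if }s>k .
\]
\end{lemma}

\begin{proof}
Since $\phi_k\le1$, we have $\sum_{i\in S}g_i(S)\le s$. This sum is also at most $\alpha\sigma_k$, by Lemma~\ref{lem:turan} in general and by Lemma~\ref{lem:erdos} in the undirected case. Every agent has $g_i(S)\ge\phi_k(s+1)\ge0$, so
\[
w_k(t)-\sum_{i\in T}g_i(S)\le w_k(t)\big(1-\phi_k(s+1)\big)\le\min\{k,\nu s\}.
\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be a maximum independent set. The constraint $(I,\emptyset)$ and \eqref{eq:f1} give $\alpha\le\mu^*w(\alpha)$.

For the upper bound, comparison with an integral gives $\sum_{x\ge1}\phi_k(x)\le1+k/(2\nu)$. Also
\[
x\phi_k(x)=\phi_k(x)+(x-1)\phi_k(x)\le1+\frac{k}{4\nu}.
\]
In both cases our choice of $\nu$ gives $\alpha\sigma_k\le\alpha+\nu k$. By Lemma~\ref{lem:phi}, the left side of \eqref{eq:con} for $(w_k,\phi_k)$ is therefore at most $\min\{s,\alpha\}+(1+\nu)w_k(s)$.

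That left side is linear in the pair $(w,f)$. By \eqref{eq:decomp}, its value for $(w,f^\nu)$ is at most $\min\{s,\alpha\}+(1+\nu)w(s)$. Finally $\min\{s,\alpha\}\le\alpha w(s)/w(\alpha)$, by concavity if $s\le\alpha$ and by monotonicity if $s\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\nu=\sqrt{\alpha/2}$ in the directed case and $\nu=\sqrt\alpha/2$ in the undirected case. Put $m=\lceil2\nu\rceil$, and note that $m\le2\sqrt\alpha$. There are $m$ \emph{hubs}, and there are \emph{workers} $(b,j)$ for $b\in[\alpha]$ and $j\in[m]$. Team $b$ consists of $(b,1),\dots,(b,m)$ in this order, and the hubs are placed at the front of team $1$.

In $\M^0$, each agent observes itself and the earlier members of its team. In $\M^1$, every worker also observes every hub. In the undirected case, make all these links two-way. In both networks teammates are adjacent and workers from different teams are not, so the independence number is $\alpha$.

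Consider $\M^1$ and any $f$ with $\mu=\mu(f)<\infty$. Let $L_j=\{(b,j):b\in[\alpha]\}$. A worker in $L_j$ observes $x_j$ workers, including itself, where $x_j=j$ in the directed case and $x_j=m$ in the undirected case. Take for $S$ any $x_j-1$ hubs, and let $T=S\cup L_j$. This constraint gives
\[
\alpha-\sum_{i\in L_j}f_i(x_j)\le\mu(x_j-1).
\]
Next take for $S$ the set of all workers, and let $T=\emptyset$. This gives $\sum_j\sum_{i\in L_j}f_i(x_j)\le\mu\alpha$. In both cases $\sum_j(x_j-1)=\alpha m(m-1)/(4\nu^2)$. Adding these $m+1$ inequalities yields
\[
\mu\ge\frac{4\nu^2m}{4\nu^2+m(m-1)}\ge\nu .
\]
The last step is equivalent to $(m-2\nu)^2\le m$, which holds by the choice of $m$.

On $\M^0$, let $q=\lceil\sqrt{2m}\,\rceil\le2m$. Use $f(x)=1$ for $x\le q$ and $f(x)=0$ for $x>q$. In each team, at most $q$ members of $S$ have $g_i(S)=1$. Hence
\[
\sum_{i\in S}g_i(S)\le\min\{s,\alpha q\}\le q\,w(s).
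\]
An agent with $g_i(S)=0$ belongs to a team containing at least $q$ members of $S$. There are at most $s/q$ such teams, each with at most $2m$ agents. Hence
\[
w(t)-\sum_{i\in T}g_i(S)\le\min\{2ms/q,\alpha\}\le(2m/q)\,w(s).
\]
Therefore $\mu(f)\le q+2m/q\le2\sqrt{2m}+1\le4\alpha^{1/4}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
By concavity,
\[
w(t)-\sum_{i\in T}g_i(S)\le w(t)-t\fmc(s+1)\le w(s)-s\fmc(s+1)\le w(s).
\]
By Lemma~\ref{lem:turan}, $\sum_{i\in S}g_i(S)\le L(s):=\sum_{l=0}^{s-1}\fmc(\lfloor l/\alpha\rfloor+1)$. At multiples of $\alpha$ we have $L(\alpha x)=\alpha w(x)\le\alpha w(\alpha x)/w(\alpha)$. Between consecutive multiples, $L$ is linear and $w$ is concave. Hence $L(s)\le\alpha w(s)/w(\alpha)$ for all $s$, and $\mu(\fmc)\le\alpha/w(\alpha)+1$. The lower bound is in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Write $\epsilon=\epsilon_\alpha$. Let $\rho=\alpha+1$ for (i) and $\rho=\alpha+\epsilon$ for (ii).

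\emph{Step 1: $\mu^*(w,\M)\le\rho$ for every submodular $w$.} By \eqref{eq:decomp} and linearity, it is enough to treat $w=w_k$. With $\nu=1$, Lemma~\ref{lem:phi} gives
\[
\mu(\phi_k)\le1+\max\{1,\alpha\sigma_k/k\}.
\]
In general $\sigma_k=(k+1)/2\le k$, which settles the case $\rho=\alpha+1$.

Now let $\M$ be undirected. The case $\alpha=1$ is \cite[Theorem 1]{CPM}, so let $\alpha\ge2$. Here $\sigma_2=1$, and $\sigma_k\le(k+1)^2/(4k)\le k/2$ for $k\ge3$. Hence $\mu(\phi_k)\le1+\alpha/2\le\alpha$ for $k\ge2$.

For $k=1$ we use the following extension of Gairing's mechanism \cite{Gairing}:
\[
f(x)=\epsilon\sum_{j\ge0}\prod_{l=0}^j\frac1{x+l\alpha}.
\]
Each summand is positive, decreasing and log-convex, so $f$ is positive, decreasing and convex. Moreover $f(1)=1$ and
\[
\psi(x):=xf(x)=\epsilon+f(x+\alpha).
\]
Thus $\psi$ is convex and $\psi(1)=1$. It follows that $\psi(x)+\psi(y)\le1+\psi(x+y-1)$ for $x,y\ge1$. For $S\ne\emptyset$, Lemma~\ref{lem:erdos} now gives, with some $1\le\beta\le\alpha$,
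\[
\sum_{i\in S}g_i(S)\le\beta-1+\psi(s-\beta+1)=\beta-1+\epsilon+f(s-\beta+1+\alpha)\le\alpha-1+\epsilon+f(s+1).
\]
Also $w_1(t)-\sum_{i\in T}g_i(S)\le1-f(s+1)$. The sum of the two bounds is $\alpha+\epsilon$. The constraints with $S=\emptyset$ hold because $f(1)=1$.

\emph{Step 2: curvature.} We treat the linear part of $w$ separately, as in \cite{SVW}. Write $w(x)=c\tilde w(x)+(1-c)x$ with $\tilde w$ submodular. Step 1 gives a mechanism $\tilde f$, with values $\tilde g_i$, such that $\mu(\tilde f)\le\rho$ for $\tilde w$. Put
\[
\gamma=c+(1-c)\rho,\qquad f=\frac{c\tilde f+(1-c)\rho}{\gamma}.
\]
We have $c\tilde w(t)+(1-c)\rho t-\gamma w(t)=c(1-c)(\rho-1)(t-\tilde w(t))\ge0$. So $\gamma$ times the left side of \eqref{eq:con} is at most
\[
c\Big[\tilde w(t)+\sum_{i\in S}\tilde g_i(S)-\sum_{i\in T}\tilde g_i(S)\Big]+(1-c)\rho s\le\rho\,w(s).
\]
Hence $\PoA(f,w,\M)\ge\gamma/\rho=1-c+c/\rho$. This proves (i) and (ii).

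\emph{Step 3: tightness.} Let $w=w^c$. Take a set $I$ of $\alpha$ agents who observe only themselves, and one further agent $p$ who observes everyone. This network has independence number $\alpha$. The constraint $(I\cup\{p\},\{p\})$ and \eqref{eq:f1} give $\alpha+1\le\mu^*w(\alpha+1)$, which matches (i).

For (ii), let $\mu$ be the supremum of $\mu^*(w,\M)$ over undirected networks of independence number at most $\alpha$. It is finite by Step 2. Fix $J\ge1$ and put $m=1+J\alpha$. By Theorem~\ref{thm:minimax}, some $f$ is feasible for \eqref{eq:minimax} with this $\mu$. The cases $(s,t)=(0,1)$ and $(1,0)$ give $1\le f(1)\le\mu$.

Put $h=f-\mu(1-c)$ and $\kappa=1-\mu(1-c)$, so that $h(1)\ge\kappa$ and $h\le\mu$. For $x+\alpha\le m$, use $t=1$ and the partition $(x,1,\dots,1)$ of $s=x+\alpha-1$. This gives
\[
1+(\alpha-1)f(1)+xf(x)-f(x+\alpha)\le\mu c+\mu(1-c)(x+\alpha-1),
\]
and therefore
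\[
xh(x)-h(x+\alpha)\le\xi:=\mu c-\alpha\kappa .
\]
Let $x_j=1+j\alpha$ and $P_j=x_0x_1\cdots x_j$. Divide the inequality for $x=x_j$ by $P_j$, and sum over $0\le j<J$. The left side telescopes, giving
\[
\kappa\le h(1)\le\xi\sum_{j=0}^{J-1}\frac1{P_j}+\frac{\mu}{P_{J-1}} .
\]
Let $J\to\infty$. By \eqref{eq:eps} we get $\kappa\le\xi/\epsilon$, that is, $(\alpha+\epsilon)(1-\mu(1-c))\le\mu c$. This is equivalent to $1/\mu\le1-c+c/(\alpha+\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Theorem~\ref{thm:mc} gives $1/(\alpha+1)\le\PoA(\fmc)\le\PoA^*\le1/\alpha$. Both mechanisms used below have $f(1)=1$, so the constraints with $S=\emptyset$ hold for them. For $S\ne\emptyset$, let $I(S)=\{i\in S:d_i=0\}$. This is an independent set.

In case (i), the constraint $(I\cup\{p\},\{p\})$ and \eqref{eq:f1} give $\mu^*\ge\alpha+1$, as required.

If (i) fails, then $|I(S)|=\alpha$ implies $S=I(S)$. Indeed, any other member of $S$ would be observed by a member of $I(S)$, contrary to the definition of $I(S)$.

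In case (ii), condition (i) fails, because an agent $p$ as in (i) must observe a member of $I$ by maximality. Use $\fmc$, for which $\sum_{i\in S}g_i(S)=|I(S)|$. If $|I(S)|<\alpha$, the left side of \eqref{eq:con} is at most $\alpha$. Otherwise $S$ is a maximum independent set. No agent observes a member of $S$ other than itself, so $g_i(S)=1$ for all $i\in N$. The left side is again at most $\alpha$.

In case (iii), some agent $p$ observes a member of a maximum independent set $I$ with $p\notin I$. Apply the constraint $(I,\{p\})$ to $\lambda\fmc$. By \eqref{eq:f1} we get $\mu(\lambda\fmc)\ge\alpha+1$, so $\PoA(\fmc)=1/(\alpha+1)$.

Now take $f(1)=1$ and $f(x)=1/n$ for $x\ge2$. Then
\[
\sum_{i\in S}g_i(S)=|I(S)|+\frac{s-|I(S)|}{n}\le\alpha,
\]
since either $|I(S)|\le\alpha-1$ or $S=I(S)$. Also $w_1(t)-\sum_{i\in T}g_i(S)\le1-1/n$. Hence $\mu(f)\le\alpha+1-1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
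We have $\alpha\le\mu^*(w_1,\M)\le2\alpha$. For every $\delta>0$, approximating the independence number of an $n$-vertex graph within $n^{1-\delta}$ is NP-hard \cite{Zuck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rob}]
(i) Adding links cannot increase $\alpha$, and $x/w(x)$ is nondecreasing. Apply the upper bound of Theorem~\ref{thm:main} to $\M^1$ and the lower bound to $\M^0$.

(ii) On the two cliques, use the common mechanism $(f(1),f(2),f(3))=(1,3/7,2/7)$. The constraints with $S=\emptyset$ hold. If $S$ contains at most one of the agents $1,2,3$, then $\sum_{i\in S}g_i(S)\le2$ and every $g_i(S)\ge3/7$. Otherwise $\sum_{i\in S}g_i(S)\le13/7$ and every $g_i(S)\ge2/7$. In both cases the left side of \eqref{eq:con} is at most $18/7$.

After the link is added, \eqref{eq:f1} and five constraints give the following inequalities for any $f$ with $\mu=\mu(f)<\infty$:
\[
\begin{array}{lll}
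S=\{2,4\}, & T=\{1\}: & 3-f_1(3)\le\mu,\\
S=\{2,5\}, & T=\{1\}: & 3-f_1(2)\le\mu,\\
S=\{1,5\}, & T=\{3\}: & 3-f_3(2)\le\mu,\\
S=\{1,3,5\}, & T=\{2\}: & 2+f_1(2)+f_3(2)-f_2(3)\le\mu,\\
S=\{1,2,3,5\}, & T=\{3\}: & 2+f_1(3)+f_2(3)\le\mu.
\end{array}
\]
Their sum is $13\le5\mu$.

(iii) Under full information, Theorem~\ref{thm:lp} gives $\lambda$ with $\mu(\lambda f)\le2$. Averaging over permutations makes all $\lambda_i$ equal, and they are positive by \eqref{eq:f1}. Positive scaling does not change the equilibria, so we may assume that $\mu(f)\le2$ under full information. The constraint $(\{i\},\emptyset)$ then gives $f(1)\le2$.

Put $x=\lfloor\alpha/4\rfloor$, and take $S\subseteq T$ with $|S|=x$ and $|T|=x+\alpha$. This constraint gives $\alpha-\alpha f(x+1)\le2x$, so $f(x+1)\ge1/2$.

Now work on $\M$, and suppose that $\mu(\lambda f)<\infty$. By \eqref{eq:f1}, every $\lambda_i\ge1/2$. Let $S$ contain $x+1$ agents from each clique, and let $T=\emptyset$. Then $\alpha(x+1)/4\le\mu(\lambda f)\,\alpha$, so $\mu(\lambda f)\ge\alpha/16$. The bound on $\PoA^*$ is Theorem~\ref{thm:main}.
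\end{proof}

\end{document}
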